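\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crank}{crank}
\DeclareMathOperator{\podd}{pod}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[The rank and crank of the same partition]{The rank and crank\\ of the same partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P82, 05A17, 11P83, 60F05}
\keywords{ranks and cranks of partitions, Dyson's formula, local limit theorems, mock Jacobi forms}

\begin{abstract}
We find an asymptotic formula for the number of partitions of $n$ whose rank and crank are both prescribed. The formula has a symmetry of order six. Outside a vanishing proportion of the partitions, an involution exchanges the rank with the crank, and the difference of the two statistics satisfies Dyson's $\mathrm{sech}^2$ formula, as each of them does. The correlation of the rank and crank tends to $1/2$, while their residues become independent. We also prove Kang's conjecture on the signs of a rank difference modulo $6$.
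\end{abstract}
\maketitle

\section{Introduction and summary of results}

Let $\lambda$ be a partition with parts $\lambda_1\geq\lambda_2\geq\cdots\geq\lambda_\ell$, of which $\omega$ are equal to $1$. The \textit{rank} of $\lambda$ is $\lambda_1-\ell$. The \textit{crank} of $\lambda$ is $\lambda_1$ if $\omega=0$, and otherwise it is the number of parts larger than $\omega$, minus $\omega$. The rank explains Ramanujan's congruences for the partition function $p(n)$ modulo $5$ and $7$ \cite{AtS}, and the crank explains those modulo $5$, $7$ and $11$ \cite{AG}. Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and with crank $m$, respectively.

Although the definitions look unrelated, the counts are closely connected. Up to elementary factors, the crank is generated by a meromorphic Jacobi form and the rank by a mock Jacobi form. By cancelling the mock parts in a sum of three specializations of the universal mock theta function $g_3$, Kang \cite[Theorem 1.4]{K} obtained
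\begin{equation}\label{kang}
N(3m-1,n)+N(3m,n)+N(3m+1,n)=\sum_{0\leq 3k\leq n}M(m,k)\,p_3(n-3k),
\end{equation}
where $p_3$ counts partitions into parts prime to $3$ and $M(m,1)$ is modified in the usual way. Atkin and Garvan \cite{AtG} related the moments of the two statistics, and Chen, Ji and Zang \cite{CJZ} showed that their distribution functions interlace. Moreover, if
$$\b:=\frac{\pi}{\sqrt{6n}},$$
then
\begin{equation}\label{dyson}
M(m,n)\sim N(m,n)\sim\frac{\b}{4}\,\mathrm{sech}^2\Big(\frac{\b m}{2}\Big)\,p(n)
\end{equation}
for $|m|\leq\sqrt n\log n/(\pi\sqrt6)$. This formula was conjectured for the crank by Dyson \cite{D}. It was proved by Bringmann and Dousse \cite{BD} for the crank and by Dousse and Mertens \cite{DM} for the rank; see \cite{Zh} for a wider range. The asymptotics of the moments are due to Bringmann, Mahlburg and Rhoades \cite{BMR}, and Diaconis, Janson and Rhoades \cite{DJR} gave a probabilistic account of the two limit laws.

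These results compare two distributions. They do not tell us what the rank of a partition says about the crank of the same partition. To answer this, we let $J(a,b,n)$ be the number of partitions of $n$ with rank $a$ and crank $b$, and we put
\begin{equation}\label{F}
F(x,y):=\frac{2e^{-x-y}}{(1+e^{-x}+e^{-y})^3}.
\end{equation}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for $n\geq2$ and all integers $a$, $b$ with $|\b b|\leq\frac{1}{300}\log n$,
\begin{equation}\label{maineq}
J(a,b,n)=\b^2p(n)\Big(F(\b a,\b b)+O\big(n^{-1/4}(e^{|\b b|}\log n)^C\big)\Big).
\end{equation}
In particular, for some absolute constant $c>0$,
\begin{equation}\label{asym}
J(a,b,n)\sim\b^2F(\b a,\b b)\,p(n)\qquad\text{uniformly for }|a|,|b|\leq c\sqrt n\log n.
\end{equation}
The order of this range is best possible: \eqref{asym} is false when $c$ is large.
\end{thm}

The function $F$ is the density of Gumbel's bivariate logistic law \cite{Gu}. This is the law of
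\begin{equation}\label{model}
\big(\log(A_0/A_1),\ \log(A_0/A_2)\big),
\end{equation}
where $A_0,A_1,A_2$ are independent standard exponential variables. Permuting these variables shows that $F$ is invariant under the group $S_3$ generated by
$$(a,b)\mapsto(b,a)\qquad\text{and}\qquad(a,b)\mapsto(-a,b-a).$$
Neither symmetry is apparent from the definitions of the rank and crank. In the next three theorems, $\delta$ is a positive absolute constant.

\begin{thm}\label{sym}
The group $S_3$ acts on the partitions of $n$ in such a way that $\lambda\mapsto(\rank\lambda,\crank\lambda)$ is equivariant outside a set of $O(n^{-\delta}p(n))$ partitions. In particular, there is an involution which exchanges the rank and the crank of every partition outside this set.
\end{thm}

The symmetry suggests a third statistic which should satisfy Dyson's formula \eqref{dyson}, and it does.

\begin{thm}\label{diff}
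If $|\b m|\leq\frac14\log n$, then the number of partitions of $n$ with $\rank\lambda-\crank\lambda=m$ is
$$\frac{\b}{4}\Big(\mathrm{sech}^2\Big(\frac{\b m}{2}\Big)+O(n^{-\delta})\Big)p(n).$$
In particular, the proportion of the partitions of $n$ whose rank equals their crank is asymptotic to $\pi/(4\sqrt{6n})$.
\end{thm}

The sizes of the two statistics are strongly dependent, but their residues are not. For the residues of the crank alone, see \cite{HKT}.

\begin{thm}\label{mom}
{\rm (i)} For fixed integers $k,l\geq0$,
$$\lim_{n\to\infty}\frac{\b^{k+l}}{p(n)}\sum_{\lambda\vdash n}(\rank\lambda)^k(\crank\lambda)^l
=\partial_u^k\partial_v^l\,\Gamma(1+u+v)\Gamma(1-u)\Gamma(1-v)\Big|_{u=v=0}.$$
In particular, $\sum_{\lambda\vdash n}\rank\lambda\cdot\crank\lambda\sim np(n)$, and the correlation coefficient of the rank and crank tends to $1/2$.

{\rm (ii)} For all positive integers $s$ and $t$, the distribution of
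$$(\rank\lambda\bmod s,\ \crank\lambda\bmod t)$$
over the partitions of $n$ is within $O(n^{-\delta}+(s+t)/\sqrt n)$ of the uniform distribution in total variation.
\end{thm}

Thus the two known ways of splitting the partitions of $5n+4$ into five equal classes, by rank and by crank, are asymptotically independent.

Our last result is exact. Let $N_{(6)}(n)$ be the number of partitions of $n$ with rank congruent to $0,\pm1$ modulo $6$, minus the number of the remaining partitions of $n$. From \eqref{kang}, Kang \cite[Corollary 4.2]{K} deduced that
\begin{equation}\label{N6}
\sum_{n=0}^\infty N_{(6)}(n)q^n=\frac{(q^3;q^3)_\infty^2}{(q;q)_\infty(-q^3;q^3)_\infty^2},
\end{equation}
where $(z;q)_\infty:=\prod_{k\geq0}(1-zq^k)$. She conjectured that, apart from $N_{(6)}(1)=1$, these numbers alternate in sign.

\begin{thm}\label{sign}
We have $(-1)^nN_{(6)}(n)>0$ for every nonnegative integer $n\neq1$.
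\end{thm}

In Section 2, we recall Fristedt's model of a random partition \cite{Fr}, which was applied to each statistic separately in \cite{DJR}, and we show that the crank almost determines the number of ones. In Section 3, we fix the number of ones, factor a characteristic function in three variables, and prove Theorem \ref{main}. Theorems \ref{sym}, \ref{diff} and \ref{mom} are derived in Section 4. In Section 5, which is independent of Sections 2--4, we prove Theorem \ref{sign} by an argument on the hexagonal lattice.

\section{Properties of random partitions}

In Sections 2--4, $n$ is large and
$$q:=e^{-\b},\qquad L:=\log(1/\b).$$
We call a quantity \textit{negligible} if it is $O(\b^{10})$.

Following \cite{Fr}, let $X_1,X_2,\ldots$ be independent random variables with $\PP(X_k=m)=(1-q^k)q^{km}$ for $m\geq0$, and let $\lambda$ have $X_k$ parts equal to $k$. A partition $\lambda$ has probability $(q;q)_\infty q^{|\lambda|}$. Hence $\PP$ is invariant under conjugation, and it is uniform on the partitions of $n$. The Hardy--Ramanujan formula $p(n)\sim e^{2\b n}/(4\sqrt3\,n)$ and the classical estimate $(q;q)_\infty\sim\sqrt{2\pi/\b}\,e^{-\pi^2/(6\b)}$ give
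\begin{equation}\label{size}
\PP(|\lambda|=n)\asymp\b^{3/2}.
\end{equation}

The mean and the variance of $X_k$ are
$$m_k=\frac{q^k}{1-q^k}\leq\frac1{\b k},\qquad
v_k=\frac{q^k}{(1-q^k)^2}=\frac{1}{4\sinh^2(\b k/2)}\leq\frac{1}{(\b k)^2}.$$
It follows that
\begin{equation}\label{vsums}
\sum_{k>j}v_k\leq\frac1{\b^2j},\qquad\sum_{k\geq1}kv_k\ll\frac{L}{\b^2}.
\end{equation}
For real $\a$, the characteristic function $\varphi_k(\a):=\E e^{i\a X_k}=(1-q^k)/(1-q^ke^{i\a})$ and its principal logarithm $\psi_k$ satisfy
\begin{gather}
|\varphi_k(\a)|^{-2}=1+4v_k\sin^2(\a/2),\qquad|\varphi_k(\a)-1|\leq m_k|\a|,\label{phi}\\
\psi_k(0)=0,\qquad\psi_k'(0)=im_k,\qquad|\psi_k''(\a)|\leq v_k.\label{psi}
\end{gather}

The first lemma is a quantitative version, for this model, of the theorem of Erd\H{o}s and Lehner \cite{EL} on the largest part.

\begin{lem}\label{largest}
Let $h_0:=(L-2\log L)/\b$ and $h_1:=L^2/\b$. Then $h_0<\lambda_1\leq h_1$ outside an event of negligible probability. Moreover, for real $\sigma$ with $|\sigma|\leq L^2$,
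\begin{equation}\label{gumbel}
\E e^{i\b\sigma\lambda_1}=\prod_{k\geq1}\varphi_k(\b\sigma)=e^{i\sigma L}\,\Gamma(1-i\sigma)+O(\b L^8).
\end{equation}
\end{lem}

\begin{proof}
For real $z\geq-2\log L$, we have
\begin{equation}\label{cdf}
\log\PP(\b\lambda_1-L\leq z)=\sum_{k>(z+L)/\b}\log(1-q^k)=-e^{-z}\big(1+O(\b L^2)\big).
\end{equation}
The choices $z=-2\log L$ and $z=L^2-L$ prove the first assertion. Between these two values, \eqref{cdf} shows that the distribution function of $\b\lambda_1-L$ is $\exp(-e^{-z})+O(\b L^4)$. The law with distribution function $\exp(-e^{-z})$ also has negligible mass outside this interval, and its characteristic function is $\Gamma(1-i\sigma)$. Integration by parts now gives the estimate in \eqref{gumbel}. The first equality there holds because conjugation exchanges $\lambda_1$ with $\ell=\sum_kX_k$.
\end{proof}

From now until the end of the proof of \eqref{maineq}, we fix $a$ and $b$ as in Theorem \ref{main} and write
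$$x:=\b a,\qquad y:=\b b,\qquad U:=\frac{e^y}{1+e^y},\qquad Y:=e^{|y|}L.$$
The hypothesis on $b$ gives $L\leq Y\leq\b^{-1/100}$. We write $\Ot(g)$ for a quantity which is $O(Y^Cg)$ for some absolute constant $C$. Put
$$j_0:=\Big\lfloor\frac{-\log U}{\b}\Big\rfloor,\qquad W:=\lceil\b^{-1/2}Y^2\rceil,\qquad
\mathcal{J}:=\{j\in\Z:|j-j_0|\leq W\}.$$
Since $\frac12e^{-|y|}\leq-\log U\leq|y|+1$, every $j\in\mathcal J$ satisfies
\begin{equation}\label{jrange}
\frac1Y\leq\b j\leq\log Y,\qquad q^j=U\big(1+\Ot(\b^{1/2})\big),\qquad m_j=e^y+O(\b^{1/2}Y^4).
\end{equation}
Let $\mu_j:=\sum_{k>j}X_k$, so that $\crank\lambda=\mu_j-j$ when $X_1=j\geq1$.

\begin{lem}\label{ones}
The following two events have negligible probability:
$$\{|\mu_{j_0}-j_0-b|>W\},\qquad\{\crank\lambda=b,\ X_1\notin\mathcal J\}.$$
\end{lem}

\begin{proof}
Comparing $\sum_{k>j_0}m_k$ with an integral, we find that
$$\E\mu_{j_0}-j_0=\frac{-\log(1-U)+\log U}{\b}+O(Y)=b+O(Y).$$
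If $k>j_0$ and $\eta$ is real with $|\eta|\leq1/(2Y)$, then the second derivative of $\log\E e^{\eta X_k}$ is at most $(\b k-\eta)^{-2}\leq4(\b k)^{-2}$. Therefore
$$\E\exp\big(\eta(\mu_{j_0}-\E\mu_{j_0})\big)\leq\exp(2\eta^2Y/\b).$$
By Markov's inequality with $\eta=\pm\frac14(\b Y)^{1/2}$, the probability that $|\mu_{j_0}-\E\mu_{j_0}|>\b^{-1/2}Y^{3/2}$ is at most $2e^{-Y^2/8}$. This settles the first event.

The sequence $\mu_j-j$ decreases by at least $1$ at each step. So outside the first event, $\mu_j-j=b$ forces $j\in\mathcal J$. Finally, if $X_1=0$ and the crank is $b$, then $\lambda_1=b\leq h_0$, and Lemma \ref{largest} applies.
\end{proof}

\section{The joint distribution of the rank and crank}

For $j\in\mathcal J$, let $\PP_j$ and $\E_j$ denote probability and expectation conditioned on $X_1=j$. For $s,t,\theta\in[-\pi,\pi]$, define
$$\Phi_j(s,t,\theta):=\E_j\,e^{i(s\rank\lambda+t\mu_j+\theta|\lambda|)},\qquad
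\Psi(t,\theta):=\E\,e^{i(t\mu_{j_0}+\theta|\lambda|)}.$$
The exponent in $\Phi_j$ is $i$ times $s\lambda_1+\sum_k\a_kX_k$, where
$$\a_k:=\gamma_k-s,\qquad
\gamma_k:=\begin{cases}k\theta,&k\leq j,\\ k\theta+t,&k>j.\end{cases}$$
Given that $\lambda_1=h\geq2$, the variables $X_2,\ldots,X_{h-1},X_h-1$ are independent and have the original laws of $X_2,\ldots,X_h$. Hence, by Lemma \ref{largest},
\begin{equation}\label{Phi}
\Phi_j(s,t,\theta)=e^{i(\theta-s)j}\sum_{h_0<h\leq h_1}\PP(\lambda_1=h)\,e^{ish+i\a_h}\prod_{k=2}^h\varphi_k(\a_k)+O(\b^{10}).
\end{equation}

\begin{lem}\label{minor}
The function $\Phi_j$ is negligible outside the box
\begin{equation}\label{box}
|s|\leq\b L^2,\qquad|t|\leq\b^{1/2}Y^3,\qquad|\theta|\leq\b^{3/2}Y^4,
\end{equation}
and $\Psi$ is negligible unless the last two of these inequalities hold.
\end{lem}

\begin{proof}
Let $\Pi:=\prod_{k=2}^{2j}|\varphi_k(\a_k)|$. Since $2j\leq h_0$, we have $|\Phi_j|\leq\Pi+O(\b^{10})$. We also have $|\Psi|\leq\Pi$ when $s=0$ and $j=j_0$. So it suffices to show that $\Pi\geq\b^{10}$ implies \eqref{box}.

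Let $\|\a\|$ be the distance from $\a$ to $2\pi\Z$. For $k\leq2j$ we have $v_k\geq q^k\geq Y^{-2}$, so \eqref{phi} gives $-\log|\varphi_k(\a)|\gg\|\a\|^2/Y^2$. Thus $\Pi\geq\b^{10}$ implies
\begin{equation}\label{mean}
\frac1j\sum_{k=2}^{2j}\|\a_k\|^2\ll\frac{Y^2L}{j}\leq\b Y^4.
\end{equation}
If $1\leq d\leq j/2$, then $\a_{k+d}-\a_k=d\theta$ for all $j<k\leq3j/2$, and so $\|d\theta\|\ll\b^{1/2}Y^2$. These distances are all less than $1$, so induction on $d$ shows that $\|d\theta\|=d|\theta|$. Consequently
$$j|\theta|\ll\b^{1/2}Y^2,\qquad|\theta|\ll\b^{3/2}Y^3.$$
By \eqref{mean}, there are $k\in[2,j]$ and $k'\in(j,2j]$ with $\|\a_k\|,\|\a_{k'}\|\ll\b^{1/2}Y^2$. Since $\a_{k'}-\a_k=t+(k'-k)\theta$, we obtain $|t|\ll\b^{1/2}Y^2$.

Finally, suppose that $|s|>\b L^2$. For $2\leq k\leq L^2$, we then have $\|\a_k\|\geq\b L^2/2$ and $v_k\gg(\b L^2)^{-2}$. Each of the corresponding factors of $\Pi$ is therefore at most an absolute constant less than $1$. This gives $-\log\Pi\gg L^2$, contrary to $\Pi\geq\b^{10}$.
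\end{proof}

Inside the box, the variable $s$ separates from the other two.

\begin{lem}\label{major}
Let $K(\sigma):=\Gamma(2+i\sigma)\Gamma(1-i\sigma)$. If \eqref{box} holds and $s=\b\sigma$, then
$$\Phi_j(s,t,\theta)=K(\sigma)\,U^{i\sigma}\,e^{-it(j-j_0)e^y}\,\Psi(t,\theta)+\Ot(\b^{1/2}).$$
\end{lem}

\begin{proof}
In \eqref{Phi}, we have $\a_h=\Ot(\b^{1/2})$ and $e^{i(\theta-s)j}=U^{i\sigma}+\Ot(\b^{1/2})$. Since $\sum_{k>h_0}m_k\ll L^2$ and $\sum_{k>h_0}km_k\ll L^3/\b$, we also have
$$\sum_{k>h_0}|\varphi_k(\a_k)-1|\leq\sum_{k>h_0}m_k|\a_k|=\Ot(\b^{1/2}).$$
We may therefore extend the product in \eqref{Phi} to infinity and then sum over $h$. This gives
\begin{equation}\label{step1}
\Phi_j(s,t,\theta)=U^{i\sigma}\,\E(e^{is\lambda_1})\prod_{k\geq2}\varphi_k(\gamma_k-s)+\Ot(\b^{1/2}).
\end{equation}
By \eqref{psi} and \eqref{vsums},
$$\sum_{k\geq2}|\psi_k(\gamma_k-s)-\psi_k(\gamma_k)-\psi_k(-s)|
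\leq|s|\Big(|\theta|\sum_{k\geq1}kv_k+|t|\sum_{k>j}v_k\Big)\ll\b^{1/2}Y^7.$$
So, within the same error, the product in \eqref{step1} can be replaced by $\prod_{k\geq2}\varphi_k(-s)\prod_{k\geq2}\varphi_k(\gamma_k)$. Since $1/\varphi_1(-s)=1+i\sigma+O(\b L^4)$, two applications of \eqref{gumbel} yield
\begin{equation}\label{step2}
\E(e^{is\lambda_1})\prod_{k\geq2}\varphi_k(-s)=(1+i\sigma)|\Gamma(1+i\sigma)|^2+\Ot(\b)=K(\sigma)+\Ot(\b).
\end{equation}

It remains to compare $\prod_{k\geq2}\varphi_k(\gamma_k)$ with $\Psi(t,\theta)$. The latter has the extra factor $\varphi_1(\theta)=1+\Ot(\b^{1/2})$. Otherwise the two products differ only at the $|j-j_0|\leq W$ indices $k$ with $\min(j,j_0)<k\leq\max(j,j_0)$. For these indices, \eqref{psi} and \eqref{jrange} give
$$\psi_k(k\theta+t)-\psi_k(k\theta)=itm_k+O\big(v_k|t|(|t|+k|\theta|)\big)=ite^y+O(\b Y^{10}).$$
Hence
$$\prod_{k\geq2}\varphi_k(\gamma_k)=e^{-it(j-j_0)e^y}\,\Psi(t,\theta)+\Ot(\b^{1/2}).$$
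Together with \eqref{step1} and \eqref{step2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the beta integral, $K(\sigma)=\int_{\mathbb R}g(z)e^{i\sigma z}\,dz$, where
$$g(z):=\frac{2e^{2z}}{(1+e^z)^3}.$$
By Stirling's formula, the integral of $|K(\sigma)|$ over $|\sigma|>L^2$ is negligible. For real $\xi$, put
$$f(\xi):=\frac1{4\pi^2}\iint\Psi(t,\theta)\,e^{-it\xi-i\theta n}\,dt\,d\theta,$$
where $t$ and $\theta$ range as in \eqref{box}. Trivial estimates give
\begin{equation}\label{fbounds}
f(\xi)=\Ot(\b^2),\qquad f'(\xi)=\Ot(\b^{5/2}).
\end{equation}
By Lemma \ref{minor}, for every integer $m$,
\begin{equation}\label{fint}
f(m)=\PP(\mu_{j_0}=m,\ |\lambda|=n)+O(\b^{10}).
\end{equation}

The box \eqref{box} has volume $\Ot(\b^3)$. Hence Fourier inversion and Lemmas \ref{minor} and \ref{major} show that, for $j\in\mathcal J$,
\begin{equation}\label{local}
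\PP_j(\rank\lambda=a,\ \mu_j=b+j,\ |\lambda|=n)=\b\,g(x-\log U)\,f(\xi_j)+\Ot(\b^{7/2}),
\end{equation}
where
$$\xi_j:=b+j_0+(j-j_0)(1+e^y).$$
The points $\xi_j$ are equally spaced in the interval $I$ with center $b+j_0$ and radius $W(1+e^y)=\Ot(\b^{-1/2})$. Using \eqref{fbounds} to compare two Riemann sums with $\int_If$, and then using \eqref{fint} and Lemma \ref{ones}, we obtain
\begin{equation}\label{riemann}
(1+e^y)\sum_{j\in\mathcal J}f(\xi_j)=\sum_{m\in I\cap\Z}f(m)+\Ot(\b^2)=\PP(|\lambda|=n)+\Ot(\b^2).
\end{equation}
Now multiply \eqref{local} by $\PP(X_1=j)=\b U(1+\Ot(\b^{1/2}))$ and sum over $j\in\mathcal J$. Since $1/(1+e^y)=1-U$, Lemma \ref{ones} and \eqref{riemann} give
\begin{multline*}
\PP(\rank\lambda=a,\ \crank\lambda=b,\ |\lambda|=n)\\
=\b^2\,U(1-U)\,g(x-\log U)\,\PP(|\lambda|=n)+\Ot(\b^4).
\end{multline*}
Here
$$U(1-U)\,g(x-\log U)=\frac{2e^{2x}U^2(1-U)}{(U+e^x)^3}=\frac{2e^{2x+2y}}{(e^x+e^y+e^{x+y})^3}=F(x,y).$$
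Dividing by $\PP(|\lambda|=n)$ and using \eqref{size}, we arrive at \eqref{maineq}.

Comparison of the largest and the smallest of $1,e^{-x},e^{-y}$ shows that
\begin{equation}\label{Fsize}
e^{-2(|x|+|y|)}\ll F(x,y)\ll e^{-\max(|x|,|y|)}.
\end{equation}
The lower bound and \eqref{maineq} imply \eqref{asym} when $c$ is small.

For the last assertion, take $a=0$ and $b=\lceil3\b^{-1}\log n\rceil$. A partition with rank $0$ and crank $b$ has at least $b$ parts larger than $1$, whether or not $\omega=0$, and it has $\lambda_1=\ell\geq b$. Deleting the first two columns and the first row of its Ferrers graph therefore removes at least $3b-2$ nodes. By the Hardy--Ramanujan formula,
$$J(0,b,n)\leq n^3p(n-3b+2)\ll n^4e^{-3\b b}p(n)\leq n^{-5}p(n).$$
On the other hand, $\b^2F(0,\b b)\asymp n^{-1}e^{-\b b}\asymp n^{-4}$, so \eqref{asym} fails at this point.
\end{proof}

\textit{Remark.} Equation \eqref{step2} explains the model \eqref{model}. After normalization, $e^{-\b\lambda_1}$ behaves like an exponential variable $A_1$, and $e^{-\b(\ell-\omega)}$ like an independent sum $A_0+A_2$ of two exponential variables. The number of ones supplies an independent uniform variable $U=e^{-\b\omega}$, which may be taken to be $A_0/(A_0+A_2)$. The scaled rank is then $\log(A_0/A_1)$, and the scaled crank is $\log(U/(1-U))=\log(A_0/A_2)$.

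\section{Applications to partitions}

We first recall what the two generating functions say about the tails. For $n\geq2$, both $N(m,n)$ and $M(m,n)$ are even functions of $m$, and for $m\geq1$ we have \cite{AtS,AG,D}
\begin{align*}
\sum_{k\geq m}N(k,n)&=\sum_{j\geq1}(-1)^{j-1}p\big(n-\tfrac12j(3j-1)-jm\big),\\
\sum_{k\geq m}M(k,n)&=\sum_{j\geq1}(-1)^{j-1}p\big(n-\tfrac12j(j-1)-jm\big).
\end{align*}
The terms alternate in sign and do not increase in size. With the Hardy--Ramanujan formula, this gives
\begin{equation}\label{tails}
\sum_{|k|\geq m}\big(N(k,n)+M(k,n)\big)\leq4p(n-m)\ll e^{-\b m/2}p(n).
\end{equation}
Fix a small absolute constant $\eta>0$ and put $B:=\lceil\eta\b^{-1}\log n\rceil$. We apply \eqref{maineq} when $|a|,|b|\leq B$, and \eqref{tails} and \eqref{Fsize} elsewhere. For some $\delta>0$, this yields
\begin{equation}\label{TV}
\sum_{a,b\in\Z}\Big|\frac{J(a,b,n)}{p(n)}-\b^2F(\b a,\b b)\Big|\ll n^{-\delta}.
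\end{equation}
We allow $\delta$ to decrease below. We also note that $|\nabla F|\ll F$.

\begin{proof}[Proof of Theorem \ref{sym}]
Consider an orbit of $S_3$ on $\Z^2$ with six elements, and let $J_0$ be the least value of $J(a,b,n)$ on it. For each point $(a,b)$ of the orbit, choose $J_0$ partitions of $n$ with rank $a$ and crank $b$, and label them $1,\ldots,J_0$. Let $S_3$ act on the chosen partitions by moving $(a,b)$ and keeping the label. Do this for every such orbit, and let $S_3$ fix all the partitions which were never chosen.

Since $F$ is constant on orbits, \eqref{TV} shows that only $O(n^{-\delta}p(n))$ partitions are left over from the orbits with six elements. The other orbits lie on the lines $a=0$, $b=0$ and $a=b$. By \eqref{TV} and \eqref{Fsize}, they account for $O((n^{-\delta}+\b)p(n))$ partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Since $F(y+z,y)=F(-y,z)$, we have
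$$\int_{\mathbb R}F(y+z,y)\,dy=\frac{e^{-z}}{(1+e^{-z})^2}=\frac14\,\mathrm{sech}^2\Big(\frac z2\Big).$$
By \eqref{maineq}, the sum $\sum_{|b|\leq B}J(b+m,b,n)$ therefore satisfies the stated formula. We must show that the terms with $|b|>B$ contribute $O(\b n^{-\delta}p(n))$, and for this \eqref{tails} alone is not enough.

If $\omega=0$, then $\rank\lambda-\crank\lambda=-\ell$, so that $\ell=|m|\leq h_0$. By conjugation, Lemma \ref{largest} and \eqref{size}, there are $O(\b^8p(n))$ such partitions. There are only $n$ partitions with at most one part larger than $1$. We discard both kinds, and let $J'(a,b,n)$ count the partitions with rank $a$, crank $b$, $\omega\geq1$ and $\lambda_2\geq2$.

Put $D:=\lfloor1/\b\rfloor$. Given such a partition and an integer $d\in[D/2,D]$, add $d$ to $\lambda_1$ and $D-d$ to $\lambda_2$. The result is a partition of $n+D$ with rank $a+d$ and with crank $b$, $b+1$ or $b+2$. Its rank determines $d$, so for fixed $a$ this construction is injective. Hence
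$$J'(a,b,n)\ll\b\sum_{e=0}^2M(b+e,n+D).$$
Using the first inequality of \eqref{tails} at $n+D$ and the second at $n$, we conclude that
$$\sum_{|b|>B}J'(b+m,b,n)\ll\b\,p(n+D-B+2)\ll\b n^{-\eta/2}p(n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mom}]
By \eqref{TV}, the pair $(\b\rank\lambda,\b\crank\lambda)$ of a uniformly chosen partition of $n$ converges in law to \eqref{model}. By \eqref{tails}, all its moments are bounded as $n\to\infty$, so they converge as well. The moment generating function of the limit is
$$\E\big(A_0^{u+v}A_1^{-u}A_2^{-v}\big)=\Gamma(1+u+v)\Gamma(1-u)\Gamma(1-v).$$
The limit has means $0$, variances $\pi^2/3$ and covariance $\pi^2/6$. Since $\b^{-2}=6n/\pi^2$, this proves (i).

From $|\nabla F|\ll F$, we have $\sum_{a,b}\b^2F(\b a,\b b)=1+O(\b)$ and
$$\sum_{a,b}\b^2\big|F(\b(a+u),\b(b+v))-F(\b a,\b b)\big|\ll\b(|u|+|v|)$$
for all integers $u$ and $v$. Averaging over $0\leq u<s$ and $0\leq v<t$ and applying \eqref{TV} proves (ii).
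\end{proof}

\section{The signs of a rank difference modulo $6$}

In this section, $q$ is a formal variable. Define $\podd(k)$, with $\podd(k)=0$ for $k<0$, by Gauss's identity
\begin{equation}\label{pod}
\sum_{k\geq0}\podd(k)q^k:=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}=\Big(\sum_{k\geq0}(-q)^{k(k+1)/2}\Big)^{-1}.
\end{equation}

\begin{lem}\label{podlem}
The function $\podd$ is nondecreasing. It satisfies $\podd(k)>\podd(k-3)$ for $k\geq0$, and $\podd(k)\leq\podd(k-1)+\podd(k-3)$ for $k\geq1$.
\end{lem}

\begin{proof}
Multiplying \eqref{pod} by $1-q$ gives $(-q^3;q^2)_\infty/(q^4;q^2)_\infty$. The coefficients of this product are positive, except for those of $q$ and $q^2$, which vanish. This proves the first two claims. For $k\geq1$, \eqref{pod} shows that $\podd(k-1)+\podd(k-3)-\podd(k)$ equals
$$\big(\podd(k-6)+\podd(k-10)\big)-\big(\podd(k-15)+\podd(k-21)\big)+\cdots,$$
which is nonnegative by monotonicity.
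\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
Let $\mathcal O:=\Z[e^{2\pi i/3}]$. The generating function of $3$-cores is \cite{GO}
$$\frac{(q^3;q^3)^3_\infty}{(q;q)_\infty}=\sum_{n\geq0}\ \sum_{d\mid3n+1}\Big(\frac d3\Big)q^n
=\frac16\sum_{\substack{\a\in\mathcal O\\3\nmid|\a|^2}}q^{(|\a|^2-1)/3}.$$
The product in \eqref{N6} is this series divided by $\sum_{k\geq0}q^{3k(k+1)/2}$.

Let $\Lambda:=3\sqrt{-3}\,\mathcal O$. The group $(\mathcal O/\Lambda)^\times$ has order $18$, and it is the direct product of the image of $\mathcal O^\times$ and the subgroup $\{1,-2,4\}$. Put $\a_0=1$, $\a_1=-2$ and $\a_2=4$. Then every $\a$ prime to $3$ has exactly one associate in the union of the three cosets $\a_r+\Lambda$. On $\a_r+\Lambda$, we have $|\a|^2\equiv3r+1\pmod9$.

Call $\a$ \textit{even} if $\a\in2\mathcal O$, and \textit{odd} otherwise. The exponent $(|\a|^2-1)/3$ is an odd integer exactly when $\a$ is even. Fix $n\neq1$, let $r\in\{0,1,2\}$ be its residue modulo $3$, and for $\a\in\a_r+\Lambda$ put
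$$w(\a):=\podd\Big(\frac{3n+1-|\a|^2}{9}\Big).$$
This is a nonincreasing function of $|\a|$ with finite support. Replacing $q$ by $-q$ in \eqref{N6}, we find that
$$(-1)^nN_{(6)}(n)=\sum_{\a\ \mathrm{odd}}w(\a)-\sum_{\a\ \mathrm{even}}w(\a),$$
where both sums are over $\a_r+\Lambda$.

The lattice $\Lambda$ has six shortest nonzero vectors $v$, with $|v|^2=27$, and the three pairs $\pm v$ represent the three nonzero classes of $\mathcal O/2\mathcal O$. So the six neighbors $\a+v$ of an even point are odd, while an odd point $\gamma$ has exactly two even neighbors, which are of the form $\gamma\pm v$. It follows that
\begin{equation}\label{charge}
(-1)^nN_{(6)}(n)=\sum_{\a\ \mathrm{even}}T(\a),\qquad T(\a):=\frac12\sum_vw(\a+v)-w(\a).
\end{equation}

We claim that each $T(\a)$ is nonnegative. At least two of the vectors $v$ make an angle of at most $\pi/3$ with $-\a$. If $|\a|^2\geq27$, then these satisfy $|\a+v|\leq|\a|$, and so $T(\a)\geq0$. The only even points with $|\a|^2<27$ are $4$ and $-2$. The point $4$ has the two neighbors $(-1\pm3\sqrt{-3})/2$ of norm $7$, so $T(4)\geq0$. The point $-2$ occurs only when $n=3k+1$, and then $k\geq1$. Its neighbors have norms $13$, $31$ and $49$, each occurring twice. Hence, by Lemma \ref{podlem},
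$$T(-2)=\podd(k-1)+\podd(k-3)+\podd(k-5)-\podd(k)\geq0.$$

It remains to find a positive term in \eqref{charge}. For $r=0,1,2$, take the odd point
$$\gamma=1,\qquad\gamma=\frac{5+3\sqrt{-3}}2,\qquad\gamma=\frac{-1+3\sqrt{-3}}2,$$
respectively. Its norm is $1$, $13$ or $7$, which is at most $3n+1$ because $n\neq1$. The norms of its two even neighbors add up to $2|\gamma|^2+54$, so one of them, say $\a$, has $|\a|^2\geq|\gamma|^2+27$. Lemma \ref{podlem} gives $w(\gamma)>w(\a)$. As we saw above, $\a$ has two neighbors at which $w$ is at least $w(\a)$, and one of them differs from $\gamma$. Therefore $T(\a)\geq\frac12(w(\gamma)-w(\a))>0$.
\end{proof}

\section{Concluding remarks}

When $u=0$, $v=0$ or $u+v=0$, the function $\Gamma(1+u+v)\Gamma(1-u)\Gamma(1-v)$ reduces to $\pi z/\sin\pi z$ in the remaining variable $z$. The first two cases belong to the crank and the rank, whose generating functions are a Jacobi form and a mock Jacobi form. Off these three lines the gamma functions do not pair up, and odd zeta values enter the moments. For example, Theorem \ref{mom} gives
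$$\sum_{\lambda\vdash n}(\rank\lambda)^2\crank\lambda\ \sim\ \sum_{\lambda\vdash n}\rank\lambda\,(\crank\lambda)^2\ \sim\ -\frac{2\zeta(3)}{\pi^3}(6n)^{3/2}p(n).$$
This suggests that the generating function of $J(a,b,n)$ is not a mock Jacobi form. We have not proved this, and our results do not answer the general question, raised at the end of \cite{K}, of which $q$-series are mock modular. The action in Theorem \ref{sym} is obtained by counting, and it would be interesting to realize it by explicit operations on Ferrers graphs.

\end{document}
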